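\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Bias}{\mathrm{Bias}_1}

\begin{document}

\begin{frontmatter}

\title{Can adaptive allocation overestimate? Positively biased sample means under Thompson sampling and UCB1 in multi-arm trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Response-adaptive procedures such as Thompson sampling and the upper confidence bound rule UCB1 favour the arms that currently look best, which biases the resulting sample means. For a pre-specified arm and a fixed trial size, this bias is widely believed never to be positive, and published theorems assert so for any number of arms. However, the underlying comparison needs the allocation among the remaining arms to be unaffected by the arm of interest. Neither procedure has this property when there are more than two arms.

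In this paper, we show that the assertion is false. We construct three-armed trials with strictly positive bias for Beta--Bernoulli Thompson sampling with integer prior parameters, for Gaussian Thompson sampling with normal responses, and for UCB1 with responses in $[0,1]$. For Gaussian Thompson sampling with any prior common to all arms, two-point responses can make the positive bias arbitrarily large. In the binary example, a treatment that never succeeds receives arbitrarily many times more patients than it would if it succeeded half of the time. We close by summarising which guarantees survive and which cases remain undecided.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{s:intro}

Response-adaptive designs use accumulating outcomes to decide which treatment the next patient receives \citep{robertson}. Two of the best-known procedures are Thompson sampling \citep{thompson}, which selects each arm with its posterior probability of being the best, and UCB1 \citep{auer}, which selects the arm with the largest upper confidence bound. Under either procedure the sample size of an arm depends on its responses, so its sample mean is generally biased. The direction of the bias matters, since a treatment whose effect is overestimated may disappoint once it is adopted.

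The usual intuition points one way. An arm with unlucky early responses is abandoned and keeps its low average, while a lucky arm is sampled again and regresses to its mean. Negative bias was reported in online advertising by \citet{xu} and in simulated trials by \citet{villar}, and \citet{bowden} expressed the bias through the covariance of the sample mean and the sample size. \citet{nie} gave two conditions for the bias to be non-positive, and argued in their Appendix~H that Thompson sampling satisfies them. \citet[Fact~3 and Theorem~7]{shin19} stated that upper confidence bound rules and both Gaussian and Beta--Bernoulli Thompson sampling are \emph{optimistic}, meaning that raising a response never lowers the sample size of its arm. They deduced non-positive bias for any number of arms and any response distributions with finite means, and the optimism of these procedures is stated again in \citet{shin20}. In this account, positive bias comes from adaptive stopping \citep{starr} or from choosing which arm to report.

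Recent work addresses neighbouring questions. \citet{wang} obtain the leading term of the bias of upper confidence bound rules on a fixed instance as the trial size grows. \citet{sukenik} observe by simulation that adding an optimal arm can make Thompson sampling choose inferior arms more often. To our knowledge, no example of positive bias for a fixed arm and trial size has been given for either procedure.

In this paper, we settle whether these procedures guarantee a non-positive bias. They do so with two arms \citep[Proposition~2]{nie}, and we prove that they do not with three. First, we identify why the two-armed argument does not extend. We then give counterexamples for Thompson sampling in three settings: binary responses with Beta priors, normal responses with normal priors, and two-point responses with an arbitrary common normal prior. Finally, we give a counterexample for UCB1 in its original setting of responses in $[0,1]$. The implication from optimism to non-positive bias in \citet{shin19} is not in question. What fails is the claim that these procedures are optimistic.

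Section~\ref{s:methods} sets up the model and explains the role of the third arm. Section~\ref{s:ts} treats Thompson sampling and Section~\ref{s:ucb} treats UCB1. Section~\ref{s:discuss} discusses the scope of the examples. All proofs are in the appendix.

\section{Methods}
\label{s:methods}

\subsection{Introductory notation}

A trial has a fixed number $n$ of patients and $k$ arms, labelled $1,\dots,k$. The first $k$ patients are assigned one to each arm, and each response is observed before the next assignment. As in \citet{shin19}, we generate in advance a \emph{response table} of independent variables $Y_{j,l}$, where $Y_{j,l}$ is the response of the $l$th patient on arm $j$. The entries for arm $j$ are identically distributed with mean $\mu_j$. We write $n_j$ for the number of patients on arm $j$ at the current step, and $N_j$ for this number at the end of the trial. The quantity of interest is
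\begin{equation*}
\Bias:=\E\Big[\frac{1}{N_1}\sum_{l=1}^{N_1}Y_{1,l}\Big]-\mu_1 .
\end{equation*}
All expectations are taken with the response distributions held fixed. Priors enter only through the allocation procedure. We denote the standard normal upper tail by $\bar\Phi$.

\subsection{Allocation procedures}

After the first $k$ patients, allocation follows one of these procedures:
\begin{itemize}
\item \textit{Beta--Bernoulli Thompson sampling} gives arm $j$ a $\text{Beta}(a_j,b_j)$ prior. If the arm has $S_j$ successes so far, a value is drawn from $\text{Beta}(a_j+S_j,b_j+n_j-S_j)$. The draws are independent, and the next patient goes to the arm with the largest one.
\item \textit{Gaussian Thompson sampling} \citep[see][]{agrawal} uses a working response variance $\sigma^2$ and priors $\mathcal N(\nu_j,\sigma^2/\kappa_j)$ with $\kappa_j>0$. If the responses on arm $j$ sum to $S_j$, the draw comes from $\mathcal N\big((\kappa_j\nu_j+S_j)/(\kappa_j+n_j),\,\sigma^2/(\kappa_j+n_j)\big)$.
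\item \textit{UCB1} assigns patient $s+1$ to the arm with the largest index $S_j/n_j+\sqrt{2\log s/n_j}$, breaking ties by the lowest label.
\end{itemize}

\subsection{Computing the bias}

The following identity is known from the analysis of adaptive urn designs \citep[see][]{coad}.

\begin{lemma}\label{lem:id}
Fix the procedure, the trial size and the response distributions of arms $2,\dots,k$. If the responses on arm 1 take values $a<a'$ with probabilities $1-p$ and $p$, then
\begin{equation*}
\Bias=(a'-a)\,p(1-p)\,\frac{d}{dp}\E_p[1/N_1].
\end{equation*}
If they are $\mathcal N(\mu_1,1)$, then $\Bias=\frac{d}{d\mu_1}\E_{\mu_1}[1/N_1]$.
\end{lemma}

A short proof is included in Appendix~\ref{a:id}. By the mean value theorem, it suffices to find two versions of arm 1 for which the better one has the larger value of $\E[1/N_1]$. The bias is then positive for some version in between.

\subsection{Why should the number of arms matter?}
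\label{s:why}

Run a trial twice on tables that differ only in that arm 1 has better responses in the second. With two arms, whenever the runs have given equally many patients to arm 1, they hold the same data on arm 2. The second run is then at least as inclined to choose arm 1, so it never falls behind. The argument extends to more arms if the choice among arms $2,\dots,k$ is governed by their own data alone, because they then act as a single composite arm. This is the purpose of the \emph{independence of irrelevant options} (IIO) condition of \citet{nie}.

Thompson sampling and UCB1 satisfy IIO only in a weaker sense: \emph{at a given step, and with the random numbers of that step held fixed}, the best of arms $2,\dots,k$ does not depend on arm 1. This is not enough, because better responses on arm 1 change which steps are left to the other arms. Different steps carry different random numbers under Thompson sampling, and different values of $\log s$ under UCB1.

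Once the random numbers are averaged out, the dependence is visible, as is typical of choice models based on independent draws \citep{yellott}. Take three arms with uniform priors, one success on arm 2 and one failure on arm 3. Direct integration gives allocation probabilities $(7,7,1)/15$ if the response on arm 1 was a success, and $(2,11,2)/15$ if it was a failure. Given that arm 1 is not chosen, arm 2 is chosen with probability $7/8$ in the first case and $11/13$ in the second. Arm 1 can therefore influence which of its competitors takes the lead. In each example below, a better arm 1 helps the competitor that will later shut it out.

\section{Investigation of Thompson sampling}
\label{s:ts}

\subsection{Binary responses}

Write $p_j$ for the success probability of arm $j$, and $\Prob_p$ for the law of the trial when $p_1=p$.

\begin{theorem}\label{thm:beta}
Let $k\geq3$. There is a constant $A$ such that, for every sufficiently large integer $m$, one can choose Beta priors with positive integer parameters, probabilities $p_2,\dots,p_k$ and a trial size $n$ for which Beta--Bernoulli Thompson sampling satisfies
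\begin{equation*}
\Prob_{0}\big(N_1\geq m^2/100\big)\geq1-m^{-2}
\qquad\text{and}\qquad
\Prob_{1/2}\big(N_1\leq Am\big)\to1\quad(m\to\infty).
\end{equation*}
In particular, for every sufficiently large $m$ there is a $p_1\in(0,1/2)$ at which $\Bias>0$.
\end{theorem}

Theorem~\ref{thm:beta} is proved in Appendix~\ref{a:beta}. The bias is a polynomial in $(p_1,\dots,p_k)$, so it is positive on a non-empty open subset of $(0,1)^k$.

In the construction, arm 2 is the best treatment and arm 3 the second best, but both start behind arm 1. The prior of arm 2 has a slightly lower mean and a larger variance than that of arm 3. If $p_1=1/2$, arm 1 holds its position. Only an unusually high draw can beat it, which favours the more diffuse arm 2, and once arm 2 is discovered arm 1 is abandoned. If $p_1=0$, arm 1 drops away quickly and arm 3 takes the lead. Against this weaker leader arm 1 continues to be explored, while arm 2 remains undiscovered.

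\subsection{Real-valued responses}

Positive bias also occurs when both the responses and the priors are normal.

\begin{theorem}\label{thm:normal}
Let $k\geq3$. There are normal priors, normal response distributions with unit variance, and a trial size $n$ for which Gaussian Thompson sampling with $\sigma=1$ has $\Bias>0$.
\end{theorem}

Theorems~\ref{thm:beta} and~\ref{thm:normal} use the correct likelihood, with priors that differ between arms. The published guarantees allow arbitrary response distributions, and in that generality no asymmetry in the procedure is needed.

\begin{theorem}\label{thm:common}
Let $k\geq3$, and consider Gaussian Thompson sampling with any working variance and any normal prior common to all arms. There is a $c_0>0$ with the following property. For every sufficiently large $d$, there are a trial size $n$ and response distributions, each supported on at most two points, such that arm 1 has standard deviation $d$ and $\Bias\geq c_0d$.
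\end{theorem}

Both results are proved in Appendix~\ref{a:gauss}. There arm 1 receives at most two patients if arm 2 takes the lead, and three if arm 3 does. A high first response on arm 1 removes one opportunity for arm 3 to get ahead of arm 2.

\section{Case Study: The UCB1 procedure}
\label{s:ucb}

UCB1 involves no prior, no working likelihood and no randomisation. It shows that the dependence of the index on the total number of patients is enough to reverse the sign of the bias.

\begin{theorem}\label{thm:ucb}
There are three response distributions, each supported on two points of $[0,1]$, and a trial size $n$ for which UCB1 has $\Bias>0$.
\end{theorem}

In the proof, given in Appendix~\ref{a:ucb}, the two possible responses on arm 1 are so close that they affect only one decision, a near-tie between arms 1 and 3. If arm 3 wins the tie, it becomes the leader. If arm 1 wins, the growth of $\log s$ during that single step lifts arm 2 above arm 3. Arm 2 then becomes the leader, and is strong enough that arm 1 is never chosen again.

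\section{Discussion: What remains of negative bias}
\label{s:discuss}

We have shown that adaptive allocation alone, without early stopping or selective reporting, can make a sample mean overestimate under both Thompson sampling and UCB1. Since optimism implies non-positive bias, no choice of how the random numbers are used can make Thompson sampling optimistic in these examples.

The examples are designed to decide a general claim. They use very large trial sizes, together with priors far from the truth or carefully chosen response distributions, and they do not suggest that positive bias is typical. They also leave two natural special cases undecided for $k\geq3$. One is Thompson sampling with a common prior \emph{and} the correct likelihood, such as uniform priors with binary responses. The other is UCB1 with responses in $\{0,1\}$. We neither prove nor disprove non-positive bias there, and the comparison in Section~\ref{s:why} does not apply to them.

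\subsection{Guidance}

Table~\ref{tab:summary} collects the conclusions. For a multi-arm trial using Thompson sampling or UCB1, the sign of the bias should be assessed for the design at hand. Lemma~\ref{lem:id} offers a simple check, since the bias is non-positive over a range of $\mu_1$ exactly when $\E[1/N_1]$ is non-increasing over that range.

\begin{table}[ht]
\caption{Sign of the bias for a fixed arm and trial size. The entries ``Non-positive'' are due to \citet{nie}.}
\label{tab:summary}
\centering
\begin{tabular}{lll}
\hline\hline
Procedure & Two arms & Three arms\\
\hline
Greedy, lil'UCB (indices free of $s$) & Non-positive & Non-positive\\
Beta--Bernoulli Thompson sampling & Non-positive & Can be positive\\
Gaussian Thompson sampling, normal responses & Non-positive & Can be positive\\
Gaussian Thompson sampling, common prior & Non-positive & Unbounded above\\
UCB1, responses in $[0,1]$ & Non-positive & Can be positive\\
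\hline\hline
\end{tabular}
\end{table}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Proofs and auxiliary results}

\subsection{Proof of Theorem \ref{thm:beta}}\label{a:beta}

\begin{proof}
\textit{Construction.} First let $k=3$. For an integer $D\geq3$, put
\begin{equation*}
(w_1,w_2,w_3)=(2,40,80),\qquad (D_1,D_2,D_3)=(0,D^2+D,D^2),\qquad K=320(D_2+1),
\end{equation*}
\begin{equation*}
\delta=e^{-13(D-2)^2},\qquad
\alpha=\tfrac13\bar\Phi\Big((D_2+\tfrac12)\sqrt{40/21}\Big),\qquad
\beta=\exp\Big(-\tfrac{40}{41}(D_3-\tfrac32)^2\Big).
\end{equation*}
As $D\to\infty$ we have $-\log\alpha\sim\frac{20}{21}D^4$ and $-\log\beta\sim\frac{40}{41}D^4$. Since $\frac{40}{41}>\frac{20}{21}$, we can fix $D$ so large that
\begin{equation}\label{eq:D}
2\delta(8D_2+240)\leq\tfrac18,\qquad \beta(K+120)/\alpha\leq\tfrac18 .
\end{equation}
Set $A=8(K+120)/\alpha$. Give arm $j$ the prior $\text{Beta}\big(w_jm(m-D_j)/2,\ w_jm(m+D_j)/2\big)$, and take $p_2=1$, $p_3=3/5$ and $n=\lceil e^{m^2/10}\rceil$. From now on $m$ is sufficiently large in terms of $D$.

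We condition on the response table. Let $W_j(l)$ be the number of successes minus the number of failures among the first $l$ entries for arm $j$. At a given step, let $q_j$ be the probability that arm $j$ is chosen, and put $U_j=m(2\theta_j-1)$, where $\theta_j$ is its posterior draw. The mean of $U_j$ is
\begin{equation}\label{eq:x}
x_j=\frac{m\,(W_j(n_j)-w_jD_jm)}{w_jm^2+n_j}.
\end{equation}
In particular, $x_j\leq1-D_j$ whenever $n_j\leq m$.

A $\text{Beta}(a,b)$ variable $\theta$ satisfies $\E e^{\lambda(\theta-\E\theta)}\leq\exp\{\lambda^2/(8(a+b+1))\}$ for all real $\lambda$ \citep{marchal}. Hence $U_j$ is sub-Gaussian with variance proxy $1/w_j$, and
\begin{equation}\label{eq:sg}
q_j\leq\Prob(U_j>U_i)\leq\exp\Big(-\frac{(x_i-x_j)^2}{2(1/w_i+1/w_j)}\Big)\qquad\text{if }i\neq j\text{ and }x_i\geq x_j .
\end{equation}
Define $z_j(l)=ml/(w_jm^2+l)$ and $\varphi_j(l)=\exp(-0.42\,z_j(l)^2)$. We have $z_j(l)\geq l/(2w_jm)$ for $l\leq w_jm^2$, and $z_j(l)>m/2$ for larger $l$. Therefore
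\begin{equation}\label{eq:sum}
\sum_{l=0}^n\varphi_j(l)\leq1+w_jm\sqrt{\pi/0.42}+ne^{-0.105m^2}\leq3w_jm .
\end{equation}

\textit{The case $p_1=0$.} By the inequality of \citet{hoeffding},
\begin{equation*}
\Prob\big(|W_3(l)-l/5|>m+l/50\big)\leq2e^{-m/50-l/5000}.
\end{equation*}
Outside an event of probability $\mathcal O(e^{-m/50})$ none of these deviations occurs. We fix such a table. Equation \eqref{eq:x} then gives, at every step,
\begin{equation}\label{eq:x3}
0.18\,z_3(n_3)-D_3-1\leq x_3\leq0.22\,m .
\end{equation}
Suppose that $n_2\leq m$. Then $x_3-x_2\geq0.18\,z_3(n_3)+D-2$, so \eqref{eq:sg} yields $q_2\leq\delta\varphi_3(n_3)$. If also $n_1\geq8D_2m$, then $x_1=-z_1(n_1)\leq-2D_2$. In that case $x_3-x_1\geq D_2$, and so $q_1\leq1/4$.

It follows that, while $n_2\leq m$, the counter $C=\min(n_1,8D_2m)+n_3$ increases with probability at least $1/2$ at each step. Since $n_3\geq(C-8D_2m)^+$, Lemma~\ref{lem:clock} below applies with $J=n_2$, $H=1/4$ and $h(l)=2\delta\varphi_3((l-8D_2m)^+)$. By \eqref{eq:D} and \eqref{eq:sum} we have $\sum_l h(l)\leq m/8$. Hence $N_2>m$ has probability at most $e^{-m/2}$.

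Next suppose that $n_2\leq m$ and $n_1<m^2/100$. The posterior means of arms 2 and 3 are at most $0.61$, so each of their draws is below $5/8$ with probability at least $1/2$. For integers $b\geq a\geq1$, a variable $\theta\sim\text{Beta}(a,b)$ satisfies
\begin{equation*}
\Prob(\theta>y)=\Prob\big(\text{Bin}(a+b-1,y)\leq a-1\big)\geq\binom{2a-1}{a-1}y^a(1-y)^b\geq\frac{4^a}{4\sqrt a}\,y^a(1-y)^b .
\end{equation*}
Taking $a=m^2$, $b=m^2+n_1$ and $y=5/8$ gives
\begin{equation*}
q_1\geq\frac1{16m}\Big(\frac{15}{16}\Big)^{m^2}\Big(\frac38\Big)^{m^2/100}\geq e^{-0.08m^2}.
\end{equation*}
The probability that $N_2\leq m$ and $N_1<m^2/100$ is thus at most the probability that a $\text{Bin}(n-3,e^{-0.08m^2})$ variable is below $m^2/100$. By Chebyshev's inequality this is $\mathcal O(e^{-0.02m^2})$. Altogether, $\Prob_0(N_1<m^2/100)=\mathcal O(e^{-m/50})$.

\textit{The case $p_1=1/2$.} By Kolmogorov's inequality, with probability at least $1-A/m$ we have $|W_1(l)|\leq m$ for all $l\leq Am$. Fix such a table, and consider the steps at which $n_1\leq Am$ and $n_3\leq m$. At these steps $|x_1|\leq1/2$ and $x_3\leq1-D_3$, so \eqref{eq:sg} gives $q_3\leq\Prob(U_3>U_1)\leq\beta$.

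Arm 2 has only successes, so $U_2$ is stochastically at least as large as under its prior. As $m\to\infty$, the law of $U_2$ under the prior tends to $\mathcal N(-D_2,1/40)$. The law of $U_1-x_1$ tends to $\mathcal N(0,1/2)$, uniformly over these steps. Hence $\Prob(U_2>U_1)\geq3\alpha-o(1)\geq2\alpha$, and
\begin{equation*}
q_2\geq\Prob(U_2>U_1)-\Prob(U_3>U_1)\geq2\alpha-\beta\geq\alpha .
\end{equation*}
If $n_2\geq Km$, then $z_2(n_2)\geq4(D_2+1)$, and so $x_2\geq z_2(n_2)-D_2\geq1+\frac34z_2(n_2)$. Comparing arms 1 and 3 with arm 2 in \eqref{eq:sg} then gives $q_1\leq\varphi_2(n_2)$ and $q_3\leq\beta\varphi_2(n_2)$.

Let $\psi(l)=1$ for $l<Km$ and $\psi(l)=\varphi_2(l)$ otherwise. We have shown that
\begin{equation*}
q_1\leq\frac{\psi(n_2)}{\alpha}\,q_2,\qquad q_3\leq\frac{\beta\psi(n_2)}{\alpha}\,q_2,\qquad\sum_{l=0}^n\psi(l)\leq(K+120)m .
\end{equation*}
Stop when $n_1>Am$ or $n_3>m$, or when the trial ends, and apply Lemma~\ref{lem:clock} with $C=n_2$. With $J=n_3$ and $H=1/4$, the probability of stopping with $n_3>m$ is at most $e^{-m/2}$, by \eqref{eq:D}. With $J=n_1$ and $H=1/\alpha$, the probability of stopping with $n_1>Am$ is at most $\exp\{-\alpha(Am/2-1)/4\}$. Thus $\Prob_{1/2}(N_1\leq Am)\to1$.

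\textit{Conclusion.} For $k>3$, add $k-3$ patients, and give each further arm success probability zero and the prior $\text{Beta}(1,b)$. For fixed $m$ the first three arms have finitely many possible posteriors. The probability that a further arm receives a second patient therefore tends to zero as $b\to\infty$, and we choose $b$ to make it at most $m^{-3}$. The two displayed claims of the theorem follow for every $k\geq3$. They imply
\begin{equation*}
\E_0[1/N_1]\leq\frac{101}{m^2}<\frac1{2Am}\leq\E_{1/2}[1/N_1],
\end{equation*}
and Lemma~\ref{lem:id} completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:normal} and \ref{thm:common}}\label{a:gauss}

Both proofs use the same limit. Take $\sigma=1$, fix $\kappa,L>0$, and let $R\to\infty$ with
\begin{equation}\label{eq:n}
n=\big\lceil\exp\{(\kappa+\tfrac52)L^2R^4/2\}\big\rceil .
\end{equation}
The prior precisions are fixed, with $\kappa_1=\kappa_3=\kappa$. We condition on the response table, which may depend on $R$, and write $\nu_j(l)$ for the posterior mean of arm $j$ after $l$ responses. The letter $c$ denotes positive constants that do not depend on $R$. We assume that $\nu_1(l)=\mathcal O(R)$ for $l\leq3$, and that $\nu_j(1)\leq-cR^3$ for $j\geq4$. We say that:
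\begin{itemize}
\item arm 2 is \emph{dominant from $l_0$} if $\nu_2(l)\geq cR^3$ for all $l\geq l_0$;
\item arm 2 is \emph{buried} if its current posterior has mean at most $-cR^3$, or has mean at most $0$ and precision at least $\kappa+3$;
\item arm 3 is \emph{leading from $l_0$} if $\nu_3(l)/R^2\to\lambda_l$ uniformly in $l\geq l_0$, where $\lambda_l>0$ and $\lambda_l\to L$ as $l\to\infty$.
\end{itemize}

\begin{lemma}\label{lem:race}
Continue the trial from counts that do not depend on $R$, with $n_1\leq2$, $n_j=1$ for $j\geq4$, and $\nu_3(n_3)=\mathcal O(R^2)$.
\begin{enumerate}
\item[(i)] If arm 2 is dominant from $n_2$, then $\Prob(N_1=n_1)\to1$.
\item[(ii)] If arm 2 is buried and arm 3 is leading from $n_3$, then $\Prob(N_1=3)\to1$.
\item[(iii)] Suppose that $n_1=n_3=1$, $\nu_1(2)\leq-(1+c)R$, arm 2 has current precision $\kappa+3$ and is dominant from $n_2+1$, and arm 3 is leading from $2$. Let the current posterior means of arms $1,2,3$ be $-R+x_j$, where $x_2,x_3$ are fixed and $x_1$ is fixed or tends to $\infty$. Then the law of $N_1$ converges to a law on $\{1,2,3\}$. The limit $g(x_1)$ of $\E[1/N_1]$ satisfies $g(x)\to g(\infty)$ as $x\to\infty$, and
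\begin{equation}\label{eq:g}
6\{g(\infty)-g(x_1)\}\geq\Prob(V_2>V_3)\,\Prob(V_3>V_1)-4\,\Prob(V_2>V_1).
\end{equation}
Here the $V_j\sim\mathcal N(x_j,v_j)$ are independent, with $v_1=v_3=1/(\kappa+1)$ and $v_2=1/(\kappa+3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As long as only arm 2 has been chosen, another arm is chosen with probability at most $e^{-cR^6}$ at each step. This is $o(1/n)$.

(ii) Fix a small $\eta>0$. With probability tending to one, any fixed number of further patients all go to arm 3. If that number is large enough, the posterior of arm 3 has from then on variance at most $\eta$ and mean within $\eta R^2$ of $LR^2$. Consider arm 2, an arm $j\geq4$, or arm 1 once it has three responses. Until one of these is chosen, each beats arm 3 at a given step with probability at most
\begin{equation*}
\exp\Big(-\frac{(L-2\eta)^2R^4}{2\{(\kappa+3)^{-1}+\eta\}}\Big).
\end{equation*}
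By \eqref{eq:n} this is $o(1/n)$ for small $\eta$, so with probability tending to one none of them is chosen. Until then, while arm 1 has at most two responses, its draw exceeds $(L+\eta)R^2$ and all other draws are below this value with probability at least
\begin{equation*}
2^{1-k}\,\bar\Phi\big((L+2\eta)R^2\sqrt{\kappa+2}\big).
\end{equation*}
For small $\eta$, $n$ times this quantity tends to infinity. Hence arm 1 reaches three responses with probability tending to one.

(iii) Let $r_j$ be the limiting probability that $V_j$ is the largest of $V_1,V_2,V_3$, and let $r=\Prob(V_2>V_3)$. In the limit, the next patient goes to arm $j$ with probability $r_j$. If this is arm 1, its posterior mean falls at least $cR$ below those of arms 2 and 3. The following patient then goes to arm 2 with limiting probability $r$, and otherwise to arm 3. As soon as arm 2 or arm 3 is chosen, (i) or (ii) applies. Thus $N_1$ equals $1$, $2$ and $3$ with limiting probabilities $r_2$, $r_1r$ and $1-r_2-r_1r$, which gives
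\begin{equation*}
g(x_1)=\tfrac13+\tfrac23r_2+\tfrac16r_1r,\qquad g(\infty)=\tfrac13+\tfrac16r .
\end{equation*}
Inequality \eqref{eq:g} follows from $1-r_1\geq\Prob(V_3>V_1)$ and $r_2\leq\Prob(V_2>V_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Take $\kappa=L=1$ and, for a real parameter $x$, the following priors and true means:
\begin{center}
\begin{tabular}{lcccc}
\hline
Arm & $1$ & $2$ & $3$ & $j\geq4$\\
\hline
Prior & $\mathcal N(0,1)$ & $\mathcal N\big(-(R^3+4R)/3,\,1/3\big)$ & $\mathcal N(-R^2-2R,\,1)$ & $\mathcal N(-R^3,1)$\\
$\mu_j$ & $2(x-R)$ & $R^3$ & $R^2$ & $-R^3$\\
\hline
\end{tabular}
\end{center}
Condition on the standard normal errors in the table, whose running averages are almost surely bounded. Let $Z_j$ be the first error on arm $j$. After the first $k$ patients, Lemma~\ref{lem:race}(iii) applies with $\lambda_l=(l-1)/(l+1)$ and
\begin{equation*}
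x_1=x+Z_1/2,\qquad x_2=Z_2/4,\qquad x_3=Z_3/2 .
\end{equation*}
By dominated convergence, $\E[1/N_1]$ tends to the average $G(x)$ of $g(x_1)$ over $Z_1,Z_2,Z_3$. Likewise, as $x\to\infty$, $G(x)$ tends to the average $G(\infty)$ of $g(\infty)$.

We now average \eqref{eq:g}. The mean of $\Prob(V_2>V_1)$ is $\bar\Phi(x/\sqrt{17/16})$. On the event $\{Z_2\geq0,\ 0\leq Z_3\leq1\}$ we have $\Prob(V_2>V_3)\geq\bar\Phi(1/\sqrt3)$, and the mean of $\Prob(V_3>V_1)$ over $Z_1$ is at least $\bar\Phi(x/\sqrt{5/4})$. Therefore, for an absolute constant $c>0$,
\begin{equation*}
6\{G(\infty)-G(x)\}\geq c\,\bar\Phi\big(x/\sqrt{5/4}\big)-4\,\bar\Phi\big(x/\sqrt{17/16}\big),
\end{equation*}
which is positive for large $x$. Fix such an $x$, and then an $x'>x$ with $G(x')>G(x)$. For large $R$, the value of $\E[1/N_1]$ is larger at $\mu_1=2(x'-R)$ than at $\mu_1=2(x-R)$. Lemma~\ref{lem:id} gives a mean in between with positive bias.
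\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:common}]
After an increasing affine transformation of the responses, we may assume that $\sigma=1$ and that the common prior is $\mathcal N(0,1/\kappa)$. Take $x_2=x_3=0$ in \eqref{eq:g}. Since $v_3>v_2$, we can fix $x$ so large that $\gamma:=g(\infty)-g(x)>0$. Let $0<\varepsilon\leq1/16$ and $L=1-\varepsilon$, and define the responses as follows:
\begin{itemize}
\item on arm 1, $a=(\kappa+1)(x-R)$ or $a'=-(1+3\kappa/4)R$, each with probability $1/2$;
\item on arm 2, the low value $-2R^3-(\kappa+3)R$ with probability $\varepsilon$, and otherwise $R^3$;
\item on arm 3, the low value $-(\kappa+1)R$ with probability $\varepsilon$, and otherwise $R^2$;
\item on every other arm, $-R^3$.
\end{itemize}
For large $R$, arm 1 has standard deviation $d=(a'-a)/2=\kappa R/8-(\kappa+1)x/2$, which takes every sufficiently large value. Write $Y_{1,l}=\mu_1+d\xi_l$ with $\xi_l=\pm1$. We condition on the $\xi_l$ and on the positions of the low values, none of which depend on $R$.

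If $\xi_1=-1$ then $\nu_1(1)=-R+x$, and if $\xi_1=1$ then $\nu_1(1)=-R+\kappa R/(4\kappa+4)$. In both cases $\nu_1(2)\leq2a'/(\kappa+2)=-R-\kappa R/(2\kappa+4)$. By the strong law of large numbers, arm 3 is almost surely leading from the position of its first high value.

Let $W_l$ be the random walk with step $+1$ for each high value on arm 2 and $-2$ for each low value, and let $\tau=\inf\{l\geq1:W_l\leq0\}$. Then
\begin{equation*}
-(\kappa+3)R\leq\nu_2(l)-\frac{W_lR^3}{l+\kappa}\leq0,\qquad \frac{W_l}{l}\to1-3\varepsilon>0\quad\text{almost surely}.
\end{equation*}
If $\tau<\infty$, then with probability tending to one arm 2 receives every patient after the first $k$ until it has $\tau$ responses. It is then buried, because either $W_\tau<0$, or $W_\tau=0$ and $\tau\geq3$. There are five cases.
\begin{enumerate}
\item[(a)] $\tau=\infty$. Arm 2 is dominant from $1$, so $N_1=1$ in the limit.
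\item[(b)] $\tau<\infty$ and the first value on arm 3 is high. By Lemma~\ref{lem:race}(ii), $N_1=3$ in the limit.
\item[(c)] $\tau\leq2$ and arm 3 starts with a low and then a high value. Here $W_\tau<0$. With probability tending to one, arm 3 receives its second patient after at most one further patient on arm 1. By Lemma~\ref{lem:race}(ii), $N_1=3$ in the limit.
\item[(d)] $\tau=3$ and arm 3 starts with a low and then a high value. This has probability $\varepsilon^2(1-\varepsilon)^3$. Since $\nu_2(3)=\nu_3(1)=-R$, Lemma~\ref{lem:race}(iii) applies with $x_2=x_3=0$, provided that $W_l>0$ for all $l\geq4$. We move the tables violating this proviso to case (e).
\item[(e)] All remaining tables.
\end{enumerate}
In case (e) the first value on arm 3 is low. In addition, either $W_l\leq0$ for some $l\geq4$, or $\tau\leq3$ and the second value on arm 3 is low. If $W_l\leq0$ for some $l\geq4$, then for some $i\geq2$ at least $i$ of the first $3i$ values on arm 2 are low. This has probability at most $\sum_{i\geq2}(8\varepsilon)^i\leq128\varepsilon^2$. Also $\Prob(\tau\leq3)\leq3\varepsilon$. Hence case (e) has probability at most $131\varepsilon^3$, and case (d) has probability at least $\varepsilon^2(1-\varepsilon)^3-131\varepsilon^3$.

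Now $\Bias/d=\E[(\xi_1+\dots+\xi_{N_1})/N_1]$, and the integrand is bounded by one in absolute value. In cases (a)--(d), the limiting conditional law of $N_1$ is supported on $\{1,2,3\}$ and depends on the signs only through $\xi_1$. After averaging over the signs, the limiting contribution is therefore $0$ in cases (a)--(c) and $\gamma/2$ in case (d). Consequently
\begin{equation*}
\liminf_{R\to\infty}\frac{\Bias}{d}\geq\frac\gamma2\big\{\varepsilon^2(1-\varepsilon)^3-131\varepsilon^3\big\}-131\varepsilon^3,
\end{equation*}
which is positive when $\varepsilon$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ucb}}\label{a:ucb}

\begin{proof}
\textit{Construction.} Let $t$ be a large prime and $n=t^2$. Put $c_s=\sqrt{2\log s}$ and $\gamma_s=c_s/c_t-1$, so that
\begin{equation}\label{eq:gamma}
0\leq\gamma_s\leq\min\Big\{\frac{s-t}{2t\log t},\ \sqrt2-1\Big\}\qquad(t\leq s<n).
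\end{equation}
Let $M_1=\lceil c_t^2/0.16\rceil$, let $M_2$ be $\lceil c_t^2/0.04\rceil$ or one more, and let $M_3=t-M_1-M_2$. The product of two consecutive positive integers is not a square, so we can choose $M_2$ such that $M_1M_3$ is not a square. Put $d_j=c_t/\sqrt{M_j}$. Then $d_1\leq0.4$, $d_2\leq0.2$ and $(d_1,d_2,d_3)\to(0.4,0.2,0)$ as $t\to\infty$. Choose
\begin{equation*}
0<\zeta<(d_2-d_3)\gamma_{t+1},\qquad h_2\in[0.9,1],\qquad h_3\in[0.6,0.61],
\end{equation*}
and define the low values
\begin{equation*}
\ell_1=\tfrac12-d_1,\qquad \ell_2=\tfrac12-d_2-\zeta,\qquad \ell_3=\tfrac12-d_3 .
\end{equation*}
For $j=2,3$, the response on arm $j$ is $\ell_j$ with probability $\varepsilon$ and $h_j$ otherwise. For now, every response on arm 1 equals $\ell_1$.

Let $I_j$ be the index of arm $j$ after $s$ patients. If arm $j$ has exactly $M_j$ responses, all low, then $I_j=\frac12+d_j\gamma_s$, less $\zeta$ when $j=2$. For $|s-t|=\mathcal O(\log t)$, both $\zeta$ and $\gamma_s$ are $\mathcal O(1/t)$. In the same range, changing the count of arm 1 or 2 by one from $M_j$ changes its index by an amount of order $1/\log t$.

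\textit{A tie is reached.} Let $\mathcal T$ be the event that the first $M_2$ responses on arm 2 and the first $M_3$ on arm 3 are all low. We claim that on $\mathcal T$ the counts after $t$ patients are $(M_1,M_2,M_3)$. Suppose that $s<t$ and $n_j\leq M_j$ for all $j$, and call arm $j$ finished if $n_j=M_j$. Note that $\gamma_s<0$. If arm 3 is unfinished, then $I_3>\frac12+d_3\gamma_s$, which exceeds the index of every finished arm. If arm 3 is finished, then $t-s=\mathcal O(\log t)$, so every unfinished arm has index above $\frac12$ and every finished arm has index below $\frac12$. In neither case is a finished arm chosen, which proves the claim. At $s=t$ we then have $I_1=I_3=\frac12>I_2$.

\textit{It is the only relevant tie.} There are finitely many combinations of counts and numbers of high responses with $3\leq s<n$. For each of them, the equation $I_1=I_2$ confines $(\zeta,h_2)$ to a line. If arm 3 has a high response, the equation $I_1=I_3$ determines $h_3$. We choose $\zeta,h_2,h_3$ so that none of these equations holds.

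If $I_1=I_3$ and all responses on arm 3 are low, then
\begin{equation*}
c_s\big(n_1^{-1/2}-n_3^{-1/2}\big)=c_t\big(M_1^{-1/2}-M_3^{-1/2}\big)\neq0,
\end{equation*}
so $\log s/\log t$ is algebraic. By the Gelfond--Schneider theorem, $t^y$ is transcendental for every irrational algebraic $y$ \citep[Chapter~10]{niven}. Hence $\log s/\log t$ is rational. Since $t$ is prime and $3\leq s<t^2$, this forces $s=t$. Square roots of distinct square-free positive integers are linearly independent over the rationals \citep{besicovitch}, and $M_1$ and $M_3$ have different square-free parts. Comparing coefficients gives $n_1=M_1$ and $n_3=M_3$, and so $n_2=M_2$. If arm 2 has a high response at this point, then $I_2\geq\frac12-\zeta+1/(2M_2)>\frac12$. Thus arm 1 ties for the largest index only on $\mathcal T$, and only at $s=t$.

\textit{Arm 1 wins the tie.} In this step and the next, assume that $\mathcal T$ occurs and that all later responses on arms 2 and 3 are high. If arm $j\in\{2,3\}$ has $i\geq1$ high responses, put $\lambda=i/(M_j+i)$. Since $\sqrt{1-\lambda}\geq1-\lambda$ and $s\geq t+1$,
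\begin{equation}\label{eq:rise}
I_j\geq(1-\lambda)\big(\ell_j+c_s/\sqrt{M_j}\big)+\lambda h_j\geq\tfrac12+\lambda\big(h_j-\tfrac12\big).
\end{equation}
Suppose that patient $t+1$ goes to arm 1. Then at $s=t+1$ we have $I_1<\frac12<I_3<I_2$, by the choice of $\zeta$, so arm 2 is chosen. After $i\geq1$ consecutive patients on arm 2 we have $s=t+1+i$ and $I_2\geq\frac12+0.4\lambda$, while $I_1,I_3\leq\frac12+0.4\gamma_s$. If $i\leq M_2$, then $\lambda\geq1/(M_2+1)>\gamma_s$ by \eqref{eq:gamma}. If $i>M_2$, then $\lambda>\frac12>\gamma_s$. Hence arm 2 receives all remaining patients, and $N_1=M_1+1$.

\textit{Arm 3 wins the tie.} Suppose instead that patient $t+1$ goes to arm 3, and assume for a contradiction that $N_1\leq M_1+1$. As long as arm 2 has not been chosen again, and arm 3 has $i\geq1$ high responses, we have $s\leq t+i+1$. Moreover $I_2<\frac12+0.2\gamma_s$, while \eqref{eq:rise} gives $I_3\geq\frac12+0.1\lambda$ with $\lambda\geq i/(t+i)$. If $i\leq5t$, then $\lambda/2\geq i/(12t)\geq i/(t\log t)\geq\gamma_s$. If $i>5t$, then $\lambda/2>5/12>\sqrt2-1\geq\gamma_s$. So arm 2 is never chosen again. For $s\in\{n-2,n-1\}$ we then have
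\begin{equation*}
I_3\leq0.61+o(1),\qquad I_1\geq \ell_1+c_s/\sqrt{M_1+1}=0.1+0.4\sqrt2-o(1)>0.66 .
\end{equation*}
Both of the last two patients therefore go to arm 1, a contradiction. Hence $N_1\geq M_1+2$.

\textit{Conclusion.} Fix $t$ large enough for the above. Now let the response on arm 1 be $\ell_1+\delta$ with probability $p$ and $\ell_1-\delta$ otherwise. Take $\delta\in(0,0.1)$ smaller than all of the finitely many non-zero values of $|I_1-I_2|$ and $|I_1-I_3|$ for the unperturbed arm. For given responses on arms 2 and 3, the trials with $p=1$ and $p=0$ make identical allocations unless $\mathcal T$ occurs. On $\mathcal T$, the tie goes to arm 1 when $p=1$ and to arm 3 when $p=0$. Given $\mathcal T$, the next $n$ table entries on each of arms 2 and 3 are all high with probability at least $1-2n\varepsilon$. Therefore
\begin{equation*}
\E_1[1/N_1]-\E_0[1/N_1]\geq\varepsilon^{M_2+M_3}\Big\{\frac{1-2n\varepsilon}{(M_1+1)(M_1+2)}-2n\varepsilon\Big\},
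\end{equation*}
which is positive for small $\varepsilon$. By Lemma~\ref{lem:id}, the bias is positive for some $p\in(0,1)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:id}}\label{a:id}

\begin{proof}
The allocation probabilities are functions of the observed history. In the two-point case, the likelihood of a complete history therefore depends on $p$ only through $p^S(1-p)^{N_1-S}$, where $S$ counts the responses $a'$ on arm 1. Differentiation gives
\begin{equation*}
\frac{d}{dp}\E_p[1/N_1]=\E_p\Big[\frac{S-pN_1}{p(1-p)N_1}\Big]=\frac{\Bias}{(a'-a)\,p(1-p)}.
\end{equation*}
In the normal case the score is $\sum_{l\leq N_1}(Y_{1,l}-\mu_1)$, and the same calculation applies. Differentiation under the expectation is justified because $1\leq N_1\leq n$.
\end{proof}

\subsection{Additional results}

The proof of Theorem~\ref{thm:beta} used the following form of a standard exponential supermartingale bound.

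\begin{lemma}\label{lem:clock}
Let $J$ and $C$ be adapted integer-valued processes, with $C$ taking values in $\{0,\dots,n\}$. Suppose that at each step at most one of them changes, and that it then increases by one. Let $q_J$ and $q_C$ be the conditional probabilities of these increases. Suppose that $q_J\leq h(C)q_C$ before a bounded stopping time $T$, where $0\leq h\leq H$ and $H\geq1/4$. Then for every $u$,
\begin{equation*}
\Prob(J_T-J_0\geq u)\leq\exp\Big\{-\frac1{4H}\Big(u-4\sum_{l=0}^nh(l)\Big)\Big\}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\lambda=1/(4H)$ and $X=\exp\{\lambda(J-J_0)+4\lambda\sum_{l=C}^nh(l)\}$. Both $\lambda$ and $4\lambda h(C)$ lie in $[0,1]$, where $e^y-1\leq2y$ and $1-e^{-y}\geq y/2$. Before $T$, the expected relative increment of $X$ is therefore
\begin{equation*}
q_J(e^\lambda-1)-q_C\big(1-e^{-4\lambda h(C)}\big)\leq2\lambda\{q_J-h(C)q_C\}\leq0 .
\end{equation*}
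Hence $\E X_T\leq\exp\{4\lambda\sum_lh(l)\}$, and Markov's inequality gives the result.
\end{proof}

\end{document}
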